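\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\sone}{\mathbb{S}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Wb}{\overline{W}_I}
\newcommand{\I}{\mathbb{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\bf All Subset-Invariant Distributions on Warp Maps for Alignment of Open and Closed Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic alignment of curves with landmarks calls for a distribution on warp maps that splits into independent, rescaled pieces and can be centred at a chosen map. Bharath and Kurtek obtained one such distribution, the Dirichlet process, as the limit of a point process construction. We sharpen their limit theorem and prove its converse. Their construction converges in total variation norm, for every L\'evy measure, under a condition on the underlying density that is necessary as well as sufficient. In their setting the error is of order $1/n$, and this order cannot be improved. Conversely, every family of distributions with the two required properties is a limit of the construction: the families are exactly the normalized subordinators. We also determine all continuous random warp maps whose pieces on the two sides of any landmark are independent. They are absolutely continuous, and their log-derivatives have independent increments. This shows when subset invariance forces warp maps of $[0,1]$ and of the circle to be discontinuous, and when it does not.
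\end{abstract}

\section{Introduction}

Two curves that display the same features often display them at different parameter values. Alignment removes this discrepancy by composing one curve with a warp map, that is, an increasing bijection of the domain. The domain is $[0,1]$ for open curves and the circle $\sone$ for closed ones. When the warp map is estimated in a Bayesian model, or searched for by a randomized optimizer, one has to choose a probability distribution on warp maps.

\subsection{Motivation and related work}

Landmarks, such as the peaks of an electrocardiogram, fix the warp map at finitely many points and leave it free in between. With this in mind, Bharath and Kurtek (2020), henceforth BK, asked for a family of distributions that meets two requirements.
\begin{enumerate}[(i)]
\item \emph{Subset invariance.} The rescaled restriction of the map to an interval has a law in the same family, and is independent of the restriction to the rest of the domain.
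\item \emph{Centring.} The mean can be placed at any warp map $H$.
\end{enumerate}
BK showed that the prior of Cheng, Dryden and Huang (2016) collapses to a single map as its partition is refined. Their main result (BK, Theorem 2) repairs this. A point process built from a random partition and the spacings of a density $f$ converges to the jumps of a Gamma process, whose normalization satisfies (i) and (ii). They also state that (i) singles out the Gamma L\'evy measure, and that it rules out continuous warp maps (BK, Remarks 1 and 5).

The closest later work is by Le M\'ehaut\'e, Coeurjolly and Descary (2026). They correct the statement of the BK sampler, and show that its pointwise mean and variance converge at rate $O(1/n)$. Ma, Zhou and Wu (2024) generate smooth warp maps by exponentiating and integrating a second-order process. The Dirichlet process was studied as a law on monotone maps by von Renesse and Sturm (2009). Its characterizations through neutrality (Fabius, 1973; Doksum, 1974; James and Mosimann, 1980) require a rescaled restriction to be independent of the \emph{mass} of the set as well, which (i) does not. Normalized subordinators are standard priors (Regazzini, Lijoi and Pr\"unster, 2003), but we know of no earlier characterization of them by (i) and (ii).

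\subsection{Contributions}

We first put the limit theorem of BK in a sharp form (Theorem \ref{limit}). We remove its unimodality and differentiability assumptions, identify the exact condition on $f$, allow any L\'evy measure and drift, strengthen the convergence to total variation norm, and give the optimal rate.

Our main result is the converse (Theorem \ref{converse}). \emph{A family satisfies (i) and (ii) if and only if it is a normalized limit of the construction for some L\'evy measure and drift.} No moment or regularity assumption is made. Requirement (i) alone allows exactly one further parameter, an exponential trend. The result fails if the concentration parameter is confined to a bounded range (Proposition \ref{signed}).

We then classify continuous warp maps with independent pieces (Theorem \ref{continuous}). The impossibility claim of BK turns out to be true when independence is read as in (i). It is false when one asks only that the pieces between consecutive landmarks of $[0,1]$ be independent. Centring restores it, even without independence (Theorem \ref{centring}).

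Section \ref{construction} recalls the construction, and Section \ref{improved} gives the improved limit theorem. Section \ref{properties} contains the classification results, which Section \ref{circle} carries over to $\sone$. Section \ref{discussion} records what remains open. All proofs are in the Supplementary Material that follows the references.

\section{Construction using random partitions and issues}
\label{construction}

Let $\Wb$ be the set of strictly increasing, right-continuous maps $\gamma:[0,1]\to[0,1]$ with $\gamma(0)=0$ and $\gamma(1)=1$, and let $W_I$ consist of its continuous members. We identify a map with its Stieltjes measure, and use the Borel sets of the weak topology. The total variation norm of a Stieltjes measure is written $\|\cdot\|$. It dominates the uniform norm $\|\cdot\|_\infty$.

Let $f$ be a probability density that is continuous and positive on $(0,1)$, with quantile function $Q$. Let $x_{1:n}<\dots<x_{n-1:n}$ be an ordered sample from $f$, and put $x_{n:n}=1$. A \emph{grid} is a deterministic array $\zeta_{i,n}\in(0,1)$, $1\le i\le n$, with $\max_i|\zeta_{i,n}-i/n|=O(1/n)$. Following BK, set
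\[
z_{i,n}=n f(Q(\zeta_{i,n}))\,x_{i:n}.
\]
Independently of the sample, let $t_1,t_2,\dots$ be i.i.d.\ with a continuous distribution function $H$ on $[0,1]$.

Let $L$ be a subordinator (without killing) with drift $d\ge0$ and L\'evy measure $\Lambda$. Write $\lambda(y)=\Lambda((y,\infty))$ and $\lambda^{-1}(z)=\inf\{y>0:\lambda(y)\le z\}$. For a concentration parameter $\theta>0$, put $\ell(z)=\lambda^{-1}(z/\theta)$ and
\[
\Po_n=\sum_{i=1}^n\delta_{(t_i,\,\ell(z_{i,n}))},\qquad
G_n(t)=d\theta H(t)+\sum_{i=1}^n\ell(z_{i,n})\I_{t_i\le t}.
\]
Point processes are regarded as measures on $[0,1]\times(0,\infty]$ with the vague topology. Let $\Po$ be a Poisson process with intensity $\theta\,dH\times\Lambda$, and let $G$ have the law of $L(\theta H(\cdot))$. The \emph{Gamma case} is $d=0$ and $\Lambda(dy)=y^{-1}e^{-y}dy$. Then $G/G(1)$ is a Dirichlet process.

Theorem 2 of BK treats the Gamma case. It assumes that $H$ is absolutely continuous, that $f$ is bounded away from zero and has a bounded derivative, and that each spacing $x_{i:n}-x_{i-1:n}$ has a unimodal density. It states that $\Po_n\Rightarrow\Po$, that $G_n\Rightarrow G$ in the Skorohod $J_1$ topology, and that the linear interpolant of $G_n$ converges in the $M_1$ topology. Three questions remain. Which densities work? How fast is the convergence? Which other distributions satisfy (i) and (ii)?

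\section{Improved limit theorem}
\label{improved}

The first two questions are answered by the following result. The relevant condition is
\begin{equation}\label{A}
f(0+)\text{ exists in }(0,\infty),\qquad\text{and}\qquad \inf_{0<x<1}f(x)>0.
\end{equation}

\begin{theorem}\label{limit}
\begin{enumerate}[(1)]
\item Assume \eqref{A}. For every grid and all $H$, $L$ and $\theta$, the processes can be defined on one probability space so that, almost surely, $\Po_n\to\Po$ and $\|G_n-G\|\to0$.
\item In the Gamma case, if $\Po_n\Rightarrow\Po$ for every grid, then \eqref{A} holds.
\item In the Gamma case, assume \eqref{A} and $f(x)-f(0+)=O(x^\beta)$ as $x\downarrow0$, where $0<\beta\le1$. In the coupling of (1) there is an integrable random variable $K$ such that
\[
\|G_n-G\|\le Kn^{-\beta}\quad\text{for all large }n.
\]
The exponent is optimal. For each $\beta$ there are such a density and a grid for which every coupling has $\liminf n^\beta\,\E\|G_n-G\|_\infty>0$. For $\beta=1$ the uniform density is an example.
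\end{enumerate}
\end{theorem}

\noindent\textbf{Remark 1.} Part (1) contains all the conclusions of BK. Uniform convergence implies $J_1$ convergence. A nondecreasing function is within $M_1$ distance $\delta$ of its linear interpolant on a partition of mesh $\delta$, since between two knots both graphs can be traversed at equal heights. For the warp maps themselves,
\[
\|G_n/G_n(1)-G/G(1)\|\le 2\|G_n-G\|/G(1).
\]
The assumptions of BK give $\beta=1$ in (3). Grid points at $0$ or $1$ may be allowed in (1) and in the upper bound of (3), provided that $f(0)=f(0+)$ and $f(1)>0$.

\medskip
\noindent\textbf{Remark 2.} BK anticipated that unimodality could be relaxed (their Remark 4). Our proof of (1) is elementary. It combines the representations of R\'enyi (1953) and of Ferguson and Klass (1972) with dominated convergence, in the manner of LePage, Woodroofe and Zinn (1981). The domination controls the small jumps, which vague convergence of $\Po_n$ does not.

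\section{Distributions with the required properties}
\label{properties}

We turn to the third question. The \emph{piece} of $\gamma\in\Wb$ over $(a,b]$ is
\[
S_{a,b}\gamma(u)=\frac{\gamma(a+u(b-a))-\gamma(a)}{\gamma(b)-\gamma(a)},\qquad u\in[0,1].
\]
A \emph{family} is a collection $(\PP_\theta)_{\theta>0}$ of laws on $\Wb$. We consider the following properties of $\gamma\sim\PP_\theta$. When asked of a family, they are to hold for every $\theta$.
\begin{itemize}
\item[(R)] \emph{Rescaling:} $S_{a,b}\gamma\sim\PP_{\theta(b-a)}$ for all $0\le a<b\le1$.
\item[(I)] \emph{Independence:} for every $B=(a,b]\subsetneq(0,1]$, the normalized restrictions of $d\gamma$ to $B$ and to $(0,1]\setminus B$ are independent.
\item[(I$'$)] \emph{Weak independence:} $S_{0,t}\gamma$ and $S_{t,1}\gamma$ are independent for every $t\in(0,1)$.
\item[(C)] \emph{Centring:} $\E\gamma(t)=t$ for all $t$.
\end{itemize}
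Property (R) is the formal definition in Section 4.2 of BK, and (I) is the independence clause of their requirement (i). We therefore read (i) as (R) together with (I). Property (I$'$) is the case $a=0$ of (I). By induction it is equivalent to mutual independence of the pieces between any finite set of landmarks.

Property (C) is how BK meet requirement (ii). Under (R) and (C), for any $H\in W_I$ the map $\gamma\circ H$ has mean $H$. Its piece over $(a,b]$ is $\tilde\gamma\circ S_{a,b}H$ with $\tilde\gamma\sim\PP_{\theta(H(b)-H(a))}$.

\subsection{Converse to the limit theorem}

\begin{theorem}\label{converse}
A family satisfies (R) and (I) if and only if there are a strictly increasing subordinator $L$ and a number $c\in\real$ such that, for every $\theta$, $\PP_\theta$ is the law of
\begin{equation}\label{trend}
\gamma(t)=\frac{\int_{(0,\theta t]}e^{cs}\,dL(s)}{\int_{(0,\theta]}e^{cs}\,dL(s)},\qquad t\in[0,1].
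\end{equation}
The family determines $c$, and it determines the law of $L$ up to a constant factor. It satisfies (C) if and only if $c=0$. Hence the families that satisfy (R), (I) and (C) are exactly the laws of the limits $G/G(1)$ in Theorem \ref{limit}, with $H(t)=t$ and $L$ strictly increasing.
\end{theorem}

\noindent\textbf{Remark 3.} In particular, subset invariance does not single out the Gamma L\'evy measure. Any infinite L\'evy measure will do, and so will any L\'evy measure accompanied by a positive drift. All these laws can be sampled exactly at the knots of a partition, by drawing independent increments of $L(\theta H(\cdot))$ and dividing by their sum.

\medskip
The proof has to recover the total mass that normalization discards, and it does so from arbitrarily long intervals. This cannot be avoided.

\begin{proposition}\label{signed}
There are laws $(\PP_\theta)_{0<\theta\le1}$ on $\Wb$ that satisfy (R), (I) and (C), and for which $\PP_1$ is not of the form \eqref{trend}.
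\end{proposition}

The example normalizes a Gamma process whose L\'evy measure has its sign reversed on $(1,\infty)$. Signed L\'evy measures are familiar from the theory of quasi-infinitely divisible laws (Lindner, Pan and Sato, 2018).

\subsection{Continuous warp maps}

The first two parts of the next result concern a single law, and assume neither (R) nor (C).

\begin{theorem}\label{continuous}
\begin{enumerate}[(1)]
\item A random $\gamma\in W_I$ satisfies (I$'$) if and only if
\[
\gamma(t)=\frac{\int_0^te^{X(s)}\,dH(s)}{\int_0^1e^{X(s)}\,dH(s)},
\]
where $H\in W_I$ is deterministic, the denominator is almost surely finite, and $X$ is a measurable process with independent increments on a Borel set of full $H$-measure. One may take $H=\E\gamma$.
\item A random $\gamma\in W_I$ that satisfies (I) is deterministic.
\item A family of laws on $W_I$ satisfies (R) and (I$'$) if and only if there is a real L\'evy process $X$ such that, for every $\theta$, $\PP_\theta$ is the law of
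\[
\gamma(t)=\frac{\int_0^{\theta t}e^{X(s)}\,ds}{\int_0^\theta e^{X(s)}\,ds}.
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark 4.} Part (2) proves the impossibility claim of BK under (I). Part (3) shows that the claim does not follow from (R), even when the pieces between landmarks are independent. Brownian motion, for instance, gives a family of $C^1$ diffeomorphisms. That law is the interval version of the Malliavin--Shavgulidze measure (see Triestino, 2014). The content of the theorem is that nothing else can occur. In particular, singular homeomorphisms are excluded.

\subsection{The role of centring}

The smooth families of Theorem \ref{continuous} pay for their continuity by violating (C).

\begin{theorem}\label{centring}
Let a family satisfy (R) and (C).
\begin{enumerate}[(1)]
\item If $\PP_\theta(W_I)=1$, then $\PP_\theta$ is the point mass at the identity.
\item Suppose that (I$'$) holds and that, for some $\theta$, either
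\begin{enumerate}[(a)]
\item $\log\{\gamma(1/2)/(1-\gamma(1/2))\}$ has finite variance, or
\item $\gamma$ has a nonzero continuous part with positive probability.
\end{enumerate}
Then the family is given by \eqref{trend} with $c=0$. In particular, it satisfies (I).
\end{enumerate}
\end{theorem}

\section{Extension to warp maps of $\sone$}
\label{circle}

An orientation-preserving warp map of $\sone$ is determined by the image of a base point and by the probability measure $d\gamma$. Cutting the circle at the base point turns $d\gamma$ into an element of $\Wb$. Two landmarks divide $\sone$ into an arc and its complement, so independence of the two pieces becomes (I). The distinction between (I) and (I$'$) thus disappears for closed curves.

\begin{corollary}\label{closed}
Consider random warp maps of $\sone$ whose two pieces are independent for every pair of landmarks.
\begin{enumerate}[(1)]
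\item If such a map is a homeomorphism, it is a deterministic map followed by a random rotation.
\item The families of laws of $d\gamma$ that are invariant under rotations of the domain, and satisfy (R) after cutting, are exactly those in \eqref{trend} with $c=0$.
\end{enumerate}
\end{corollary}

\section{Discussion}
\label{discussion}

Under requirements (i) and (ii), choosing a distribution on warp maps amounts to choosing a L\'evy measure and a drift, and the construction of BK reaches every choice. A modeller who needs continuous maps of $[0,1]$ can keep rescaling and independence between landmarks. The price is exact centring, and the available models are those of Theorem \ref{continuous}(3).

Our classification is complete under (I), but not under (I$'$) for maps with jumps. For centred families, Theorem \ref{centring} leaves one case open: purely discontinuous maps whose log-ratios have infinite variance. We do not know whether (R), (I$'$) and (C) imply (I) in that case. We have also not classified the discontinuous families that satisfy only (R) and (I$'$).

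\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aaronson, J. and Weiss, B. (2000). Remarks on the tightness of cocycles. \emph{Colloq. Math.} 84/85, 363--376.
\item Abramowitz, M. and Stegun, I. A. (1964). \emph{Handbook of Mathematical Functions}. National Bureau of Standards.
\item Bharath, K. and Kurtek, S. (2020). Distribution on warp maps for alignment of open and closed curves. \emph{J. Amer. Statist. Assoc.} 115, 1378--1392. arXiv:1708.04891.
\item Billingsley, P. (1968). \emph{Convergence of Probability Measures}. Wiley.
\item Bradley, R. C. (2007). \emph{Introduction to Strong Mixing Conditions}. Kendrick Press.
\item Cheng, W., Dryden, I. L. and Huang, X. (2016). Bayesian registration of functions and curves. \emph{Bayesian Anal.} 11, 447--475.
\item de Valk, V. (1988). The maximal and minimal 2-correlation of a class of 1-dependent 0--1 valued processes. \emph{Israel J. Math.} 62, 181--205.
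\item Doksum, K. (1974). Tailfree and neutral random probabilities and their posterior distributions. \emph{Ann. Probab.} 2, 183--201.
\item Fabius, J. (1973). Two characterizations of the Dirichlet distribution. \emph{Ann. Statist.} 1, 583--587.
\item Ferguson, T. S. and Klass, M. J. (1972). A representation of independent increment processes without Gaussian components. \emph{Ann. Math. Statist.} 43, 1634--1643.
\item James, I. R. and Mosimann, J. E. (1980). A new characterization of the Dirichlet distribution through neutrality. \emph{Ann. Statist.} 8, 183--189.
\item Janson, S. (2015). On degenerate sums of $m$-dependent variables. \emph{J. Appl. Probab.} 52, 1146--1155.
\item Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. \emph{Pacific J. Math.} 20, 69--76.
\item Le M\'ehaut\'e, N., Coeurjolly, J.-F. and Descary, M.-H. (2026). Simulation of warping processes with applications to temperature data. arXiv:2601.02154.
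\item LePage, R., Woodroofe, M. and Zinn, J. (1981). Convergence to a stable distribution via order statistics. \emph{Ann. Probab.} 9, 624--632.
\item Lindner, A., Pan, L. and Sato, K. (2018). On quasi-infinitely divisible distributions. \emph{Trans. Amer. Math. Soc.} 370, 8483--8520.
\item Lukacs, E. (1970). \emph{Characteristic Functions}, 2nd ed. Griffin.
\item Ma, Y., Zhou, X. and Wu, W. (2024). A stochastic process representation for time warping functions. \emph{Comput. Statist. Data Anal.} 194.
\item Regazzini, E., Lijoi, A. and Pr\"unster, I. (2003). Distributional results for means of normalized random measures with independent increments. \emph{Ann. Statist.} 31, 560--585.
\item R\'enyi, A. (1953). On the theory of order statistics. \emph{Acta Math. Acad. Sci. Hungar.} 4, 191--231.
\item Saks, S. (1937). \emph{Theory of the Integral}, 2nd ed. Monografie Matematyczne.
\item Schmidt, K. (1977). \emph{Cocycles on Ergodic Transformation Groups}. Macmillan India.
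\item Triestino, M. (2014). G\'en\'ericit\'e au sens probabiliste dans les diff\'eomorphismes du cercle. arXiv:1411.5265.
\item von Renesse, M.-K. and Sturm, K.-T. (2009). Entropic measure and Wasserstein diffusion. \emph{Ann. Probab.} 37, 1114--1191.
\end{list}}

\newpage
\begin{center}{\Large\bf Supplementary Material}\end{center}
\section*{Proofs of the results}

\subsection*{Proof of Theorem \ref{limit}}

\noindent\emph{Proof of Part (1).} Let $E_1,E_2,\dots$ be i.i.d.\ unit exponential variables, independent of the $t_i$, and let $\Gamma_i=E_1+\dots+E_i$. For $i<n$ put
\[
\rho_{i,n}=\sum_{j=1}^i\frac{E_j}{n-j},\qquad U_{i,n}=1-e^{-\rho_{i,n}},
\]
and put $U_{n,n}=1$. By R\'enyi's representation, the $U_{i,n}$ with $i<n$ are the order statistics of $n-1$ uniform variables. So we may take $x_{i:n}=Q(U_{i,n})$. By the Ferguson--Klass representation, we may take
\[
\Po=\sum_{i\ge1}\delta_{(t_i,\ell(\Gamma_i))},\qquad G(t)=d\theta H(t)+\sum_{i\ge1}\ell(\Gamma_i)\I_{t_i\le t}.
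\]

Write $f_0=f(0+)$. For fixed $i$ we have $nU_{i,n}\to\Gamma_i$ and $f(Q(\zeta_{i,n}))\to f_0$. Also $Q(u)/u\to1/f_0$ as $u\downarrow0$. Hence $z_{i,n}\to\Gamma_i$. The monotone function $\ell$ has countably many discontinuities, so $\ell(z_{i,n})\to\ell(\Gamma_i)$ almost surely.

Since $\rho_{i,n}\ge\Gamma_i/n$ and $1-e^{-x}\ge\frac12\min(x,1)$, we have $nU_{i,n}\ge\frac12\min(\Gamma_i,i)$ for all $i\le n$. Both $Q(u)/u$ and $f$ are bounded away from zero. So there is $c_0\in(0,1]$ with
\begin{equation}\label{dom}
z_{i,n}\ge w_i:=c_0\min(\Gamma_i,i)\qquad\text{for all }i\le n.
\end{equation}
The function $\ell$ is integrable at infinity, because $\int_0^1\lambda(y)\,dy<\infty$. As $\Gamma_i/i\to1$, it follows that $\sum_i\ell(w_i)<\infty$ almost surely. Dominated convergence gives
\begin{equation}\label{sum}
\|G_n-G\|\le\sum_{i\le n}|\ell(z_{i,n})-\ell(\Gamma_i)|+\sum_{i>n}\ell(\Gamma_i)\longrightarrow0.
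\end{equation}
This also gives $\Po_n\to\Po$.

\medskip
\noindent\emph{Proof of Part (2).} Here $\ell$ extends to a homeomorphism of $[0,\infty)$ onto $(0,\infty]$. So, for every grid, $\sum_i\delta_{z_{i,n}}\Rightarrow\sum_i\delta_{\Gamma_i}$ on $[0,\infty)$. Put $g=f\circ Q=1/Q'$.

If $\inf g=0$, there are points $u_n$ with $g(u_n)\le n^{-2}$ and either $u_n\le1/n$ for all $n$ or $u_n\ge1-1/n$ for all $n$. Using $u_n$ as $\zeta_{1,n}$ or as $\zeta_{n,n}$ gives $\min_iz_{i,n}\le1/n$, which is impossible. So $\inf g>0$.

Now take two grids that differ only in their first entries $\zeta_n',\zeta_n''\in(0,1/n)$, with $g(\zeta_n')\le g(\zeta_n'')$. Let $z_n'\le z_n''$ be the two values of $z_{1,n}$. Let $\psi(z)=(2-z)^+$, and let $\Psi_n'\ge\Psi_n''$ be the two values of $\sum_i\psi(z_{i,n})$. These have the same limit law, so $\E(e^{-\Psi_n''}-e^{-\Psi_n'})\to0$. By tightness,
\begin{equation}\label{twogrids}
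\psi(z_n')-\psi(z_n'')=\Psi_n'-\Psi_n''\longrightarrow0\quad\text{in probability}.
\end{equation}

Suppose that $g$ is unbounded near $0$. By the mean value theorem we can choose $\zeta_n'$ with $ng(\zeta_n')=1/Q(1/n)$. Then $P(z_n'\le1)=P(U_{1,n}\le1/n)\to1-e^{-1}$. We can choose $\zeta_n''$ with $g(\zeta_n'')$ so large that $P(z_n''\le2)\to0$. This contradicts \eqref{twogrids}.

Thus $g$ is bounded near $0$, and $Q(u)/u$ lies between two positive constants. If $g$ has no limit at $0$, let $g(\zeta_n')$ and $g(\zeta_n'')$ tend to its lower and upper limits there. Then $z_n''/z_n'$ tends to a constant greater than $1$. The variable $z_n'$ is comparable to $nU_{1,n}$, so for a small $\epsilon>0$ it lies in $[\epsilon,1]$ with probability bounded away from zero. This again contradicts \eqref{twogrids}.

\medskip
\noindent\emph{Proof of Part (3).} We use the inequality $e^y\lambda(y)\le\log(1+1/y)$ (Abramowitz and Stegun, 1964, 5.1.20). It gives $\ell(z)\le(e^{z/\theta}-1)^{-1}$. Since $\ell'=-\ell e^\ell/\theta$ and $z/\theta=\lambda(\ell)$, it also gives
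\[
z|\ell'(z)|\le\ell\log(1+1/\ell)\le\min(1,\sqrt\ell)\le\sqrt2\,e^{-z/(2\theta)}.
\]
By \eqref{dom},
\[
|\ell(z_{i,n})-\ell(\Gamma_i)|\le\sqrt2\,e^{-w_i/(2\theta)}\,|\log(z_{i,n}/\Gamma_i)|.
\]
Let $n$ be large and $i\le n/2$. Write
\[
\log\frac{z_{i,n}}{\Gamma_i}=\log\frac{f(Q(\zeta_{i,n}))}{f_0}+\log\frac{f_0Q(U_{i,n})}{U_{i,n}}+\log\frac{U_{i,n}}{\rho_{i,n}}+\log\frac{n\rho_{i,n}}{\Gamma_i}.
\]
The four terms are bounded in absolute value by $C(i/n)^\beta$, $CU_{i,n}^\beta$, $\rho_{i,n}$ and $2i/n$, respectively. Also $U_{i,n}\le\rho_{i,n}\le2\Gamma_i/n$. So the left side is at most $C'n^{-\beta}(i+\Gamma_i)$ in absolute value. For $i>n/2$, the $i$th term in \eqref{sum} is at most $\ell(w_i)\le2i\,\ell(w_i)/n$. The upper bound therefore holds with
\[
K=\sqrt2\,C'\sum_{i\ge1}(i+\Gamma_i)e^{-w_i/(2\theta)}+2\sum_{i\ge2}i\,\ell(w_i).
\]
The expectations of the summands are finite and decay exponentially in $i$, so $\E K<\infty$.

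For the lower bound, take the distribution function $F(x)=(x+x^{1+\beta})/2$ and the grid $\zeta_{i,n}=i/(n+1)$. The density is increasing, so the largest jump of $G_n$ is $\ell(z_{1,n})$. We have $P(z_{1,n}>z)=(1-F(z/a_n))^{n-1}$, where
\[
a_n=nf(Q(\zeta_{1,n}))=\tfrac n2\{1+(1+\beta)(2/n)^\beta+o(n^{-\beta})\}.
\]
For fixed $z\in(0,1)$, expansion gives
\[
\log P(z_{1,n}>z)=-z+2^\beta z(1+\beta-z^\beta)n^{-\beta}+(z-z^2/2)n^{-1}+o(n^{-\beta}).
\]
Both correction terms are positive. The largest jumps of two functions differ by at most twice their uniform distance. So, in any coupling,
\[
2\,\E\|G_n-G\|_\infty\ge\int_0^1|P(z_{1,n}>z)-e^{-z}|\,|\ell'(z)|\,dz,
\]
and Fatou's lemma gives the claim. For the uniform density, $P(z_{1,n}>z)=(1-z/n)^{n-1}$, and the same argument applies with $\beta=1$. \qed

\subsection*{Proof of Theorem \ref{converse}}

We first attach a random measure on $\real$ to any family that satisfies (R). For an integer $k\ge1$, transport $\gamma\sim\PP_{2k}$ affinely to $(-k,k]$, and divide the resulting measure by the mass of $(0,1]$. By (R), these laws are consistent under restriction. Kolmogorov's theorem gives a locally finite random measure $\mu$ on $\real$ whose piece over any $(a,b]$ has law $\PP_{b-a}$. In particular, the joint law of the ratios of masses of intervals is translation invariant.

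Let $\F(A)$ be the completed $\sigma$-field generated by the ratios $\mu(B)/\mu(B')$, for bounded half-open intervals $B,B'\subset A$. Write $\F_{\le t}=\F((-\infty,t])$ and $\F_{>t}=\F((t,\infty))$. Under (I$'$), these two are independent. Under (I), $\F(B)$ is independent of $\F(\real\setminus B)$ for every bounded half-open interval $B$.

Given $h>0$, put
\[
B_j=((j-1)h,jh],\qquad Y_j=\log\mu(B_j),\qquad D_j=Y_j-Y_{j-1}.
\]
Under (I$'$), the sequence $(D_j)_{j\in\mathbb Z}$ is stationary and 1-dependent, hence ergodic.

We use the following theorem of Schmidt (1977, Lemma 11.7; see also Aaronson and Weiss, 2000). \emph{If a stationary ergodic real sequence $(D_j)$ has tight partial sums, then $D_j=Z_j-Z_{j-1}$ almost surely, where $Z_j$ is a fixed measurable function of the sequence shifted by $j$.} That the $Z_j$ are independent when $(D_j)$ is 1-dependent is also known (Bradley, 2007, Theorem 19.9; Janson, 2015). We include the argument because we need the measurability that it provides.

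\begin{lemma}\label{tight}
Assume (R) and (I$'$), and that $(Y_n-Y_0)_{n\ge1}$ is tight for some $h$. Then there is a positive random multiple $M$ of $\mu$ such that $t\mapsto M((0,t])$ is a subordinator.
\end{lemma}

\begin{proof}
Take $(Z_j)$ from Schmidt's theorem, and let $\pi$ be the law of $Z_0$. Fix $k$. By the ergodic theorem, the empirical distribution of $Y_j-Y_k=Z_j-Z_k$ over $k<j\le k+N$ converges almost surely, as $N\to\infty$, to $\pi$ translated by $-Z_k$. The same is true over $k-N\le j<k$. The translation can be read off from the least median of the limit. So $Z_k$ is measurable with respect to both $\F_{>(k-1)h}$ and $\F_{\le kh}$. Hence $(Z_j)_{j\le k}$ and $(Z_j)_{j>k}$ are independent for every $k$, and the $Z_j$ are i.i.d.

Put $M=e^{Z_0-Y_0}\mu$, so that $M(B_j)=e^{Z_j}$. For every bounded interval $B$ and every $k$, we have $M(B)=e^{Z_k}\mu(B)/\mu(B_k)$. Taking $k=0$ shows that $M(B)$ is $\F_{\le0}$-measurable if $B\subset(-\infty,0]$. Taking $k=1$ shows that it is $\F_{>0}$-measurable if $B\subset(0,\infty)$.

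Now divide every $B_j$ into $m$ equal cells. The log-ratio of the mass of a small cell to that of the $B_j$ containing it has one of $m$ possible laws. So the tightness assumption also holds for $h/m$, and we obtain a multiple $M_m$ of $\mu$ with i.i.d.\ masses on the small cells. The factor $M_m/M$ can be computed on either side of $0$. It is therefore measurable with respect to two independent $\sigma$-fields, and so is constant.

Thus $M$ has i.i.d.\ masses on the cells of length $h/m$, for every $m$. The process $M((0,t])$ then has stationary independent increments at rational multiples of $h$, and by right-continuity at all times.
\end{proof}

\noindent\emph{Necessity.} Assume (R) and (I), and take $h=1$. Let $\phi_n$ be the characteristic function of $Y_n-Y_0$. For $n\ge3$,
\[
(Y_n-Y_0)-(Y_{n-1}-Y_1)=D_1+D_n.
\]
The two terms on the left are independent, by (I) with $B=(0,n-1]$. The two terms on the right are independent as well. Hence $\phi_n\overline{\phi_{n-2}}=\phi_1^2$, and so $|\phi_n|\ge|\phi_1|^2$.

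The characteristic functions $|\phi_n|^2$ are thus equicontinuous at $0$, and the symmetrizations of $Y_n-Y_0$ are tight. It follows that $Y_n-Y_0-m_n$ is tight, where $m_n$ is a median of $Y_n-Y_0$. Since $Y_{n+k}-Y_0=(Y_{n+k}-Y_k)+(Y_k-Y_0)$, the numbers $m_{n+k}-m_n-m_k$ are bounded. By Fekete's lemma, $m_n-cn$ is bounded for some $c\in\real$. So $Y_n-Y_0-cn$ is tight.

Consider $\tilde\mu(dt)=e^{-ct}\mu(dt)$. Its piece over $(a,b]$ is obtained from that of $\mu$ by weighting with $e^{-c(b-a)u}$ and normalizing. Its pieces therefore form a family that satisfies (R) and (I$'$). Moreover, $\log\tilde\mu(B_j)$ differs from $Y_j-cj$ by at most $|c|$. Lemma \ref{tight} applied to $\tilde\mu$ shows that, on $(0,\infty)$, a multiple of $\mu$ equals $e^{ct}\,dL(t)$ for a subordinator $L$. This $L$ is strictly increasing because $\mu$ charges every interval. Taking the piece over $(0,\theta]$ gives \eqref{trend}.

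\medskip
\noindent\emph{Sufficiency, uniqueness and centring.} The measure $e^{cs}\,dL(s)$ has independent restrictions to disjoint sets, which gives (I). Translating it by $a$ multiplies it, in law, by $e^{ca}$, which gives (R).

In \eqref{trend}, $c$ is the only number for which $Y_n-Y_0-cn$ is tight. The empirical distribution of $\log\{\tilde\mu(B_j)/\tilde\mu(B_1)\}$, $j\ge1$, converges almost surely to a translate of the law of $\log L(1)$. So the family determines the law of $L$ up to a constant factor.

If $c=0$, the increments of $\gamma$ over equal intervals are exchangeable. This gives (C) at rational $t$, and then at all $t$ by monotonicity. If $c>0$, then $\gamma(t)<L(\theta t)/L(\theta)$ for $0<t<1$, so $\E\gamma(t)<t$. If $c<0$, both inequalities are reversed. \qed

\subsection*{Proof of Proposition \ref{signed}}

Let $\G$ be the standard Gamma process, and let $N_t$ count its jumps larger than $1$ up to time $t$. Then $N$ is a Poisson process of rate $\kappa=\int_1^\infty y^{-1}e^{-y}dy$, and $\E(-1)^{N_t}=e^{-2\kappa t}$. For $0<\theta\le1$, put $\gamma=\G(\theta\,\cdot)/\G(\theta)$ and
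\[
\PP_\theta(A)=e^{2\kappa\theta}\,\E\big[(-1)^{N_\theta}\I_{\gamma\in A}\big].
\]
This has total mass one. The variable $\G(\theta)$ is independent of $\gamma$, and $N_\theta=0$ when $\G(\theta)\le1$. Therefore
\[
\E[(-1)^{N_\theta}\mid\gamma]\ge2P(\G(\theta)\le1)-1\ge1-2/e>0,
\]
and $\PP_\theta$ is a probability measure. The weight $e^{2\kappa\theta}(-1)^{N_\theta}$ factors over disjoint time sets into independent terms of mean one. This gives (R) and (I). The weight is unchanged when equal time intervals are permuted, which gives (C).

Suppose that $\PP_1$ has the form \eqref{trend}. Then $c=0$, by (C) and the strict inequalities above. Fix $t\le1/3$, and define the signed measure
\[
\pi_t(A)=e^{2\kappa t}\,\E\big[(-1)^{N_t}\I_{\log\G(t)\in A}\big].
\]
Its Fourier transform $\chi$ is analytic in the strip $|\operatorname{Im}s|<t$. Let $\phi$ be the characteristic function of $\log L(t)$. As in Kotlarski (1967), we compare the laws of the ratios of three consecutive increments of length $t$, and obtain
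\[
\phi(s)\phi(s')\phi(-s-s')=\chi(s)\chi(s')\chi(-s-s').
\]
Near $0$, the ratio $r=\phi/\chi$ is continuous, with $r(0)=1$ and $r(-s)=\overline{r(s)}$. The identity gives first $|r|=1$ and then $r(s+s')=r(s)r(s')$. So $\phi(s)=e^{ibs}\chi(s)$ near $0$ for some real $b$.

A characteristic function that is analytic near $0$ is analytic in a strip about the real axis (Lukacs, 1970, Theorem 7.1.1). The last identity thus holds for all real $s$, and $\pi_t$ is a nonnegative measure. But $N_t=1$ implies $\G(t)>1$, so as $t\downarrow0$,
\[
\pi_t((0,\infty))\le e^{2\kappa t}\{P(\G(t)>1)-2P(N_t=1)\}=-\kappa t+o(t).
\]
This is a contradiction. \qed

\subsection*{Proof of Theorem \ref{continuous}}

The idea is that, under (I$'$), the piece to the right of a point sampled from the continuous part $\gamma^c$ looks like the piece to the right of a fixed point. The first step below is a form of the usual projection identity for continuous increasing processes. We also use de la Vall\'ee Poussin's theorem (Saks, 1937, Chapter IV, \S9): \emph{the singular part of a continuous nondecreasing function is carried by the set where its derivative is $+\infty$.}

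\begin{lemma}\label{fresh}
Let a random $\gamma\in\Wb$ satisfy (I$'$). Suppose that, for $\E\gamma^c$-almost every $t$, the map $\gamma$ almost surely has a finite right derivative at $t$. Then $\gamma^c$ is almost surely absolutely continuous. Moreover, for $\E\gamma^c$-almost every $t$, the right derivative at $t$ is almost surely positive.
\end{lemma}

\begin{proof}
Fix $0<a<b<1$, and put $\nu(dt)=\gamma(a)\gamma(t)^{-2}\gamma^c(dt)$ on $(a,b]$. Its total mass is at most $\gamma(a)\int_{\gamma(a)}^1u^{-2}du\le1$. Its restriction to $(a,t]$ is a function of $S_{0,t}\gamma$, because $\nu$ is unchanged when $\gamma$ is multiplied by a constant.

Let $g$ be bounded and continuous, and let $a=s_0<\dots<s_k=b$. By (I$'$),
\[
\E\sum_jg(s_j,S_{s_j,1}\gamma)\,\nu((s_{j-1},s_j])=\sum_j\E g(s_j,S_{s_j,1}\gamma)\;\E\nu((s_{j-1},s_j]).
\]
The map $t\mapsto S_{t,1}\gamma$ is right-continuous in the weak topology. Letting the mesh tend to zero gives
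\[
\E\int g(t,S_{t,1}\gamma)\,\nu(dt)=\int\E g(t,S_{t,1}\gamma)\,(\E\nu)(dt).
\]
Both sides are integrals of $g$ against finite measures, so the identity extends to bounded Borel $g$. On $(a,b]$, the measure $\nu$ has the same null sets as $\gamma^c$, and $\E\nu$ has the same null sets as $\E\gamma^c$. Since $a$ and $b$ are arbitrary, the following are equivalent for any Borel set $A\subset\Wb$:
\begin{itemize}
\item almost surely, $S_{t,1}\gamma\in A$ for $\gamma^c$-almost every $t$;
\item for $\E\gamma^c$-almost every $t$, $P(S_{t,1}\gamma\in A)=1$.
\end{itemize}

First let $A$ be the set of maps with a finite right derivative at $0$. Then, almost surely, $\gamma$ has a finite right derivative $\gamma^c$-almost everywhere. The increments of $\gamma^c$ are at most those of $\gamma$, so $\gamma^c$ has no singular part, by de la Vall\'ee Poussin's theorem.

It follows that $\gamma'=(\gamma^c)'\in(0,\infty)$ at $\gamma^c$-almost every point. Now apply the equivalence in the other direction, to the set of maps with a positive, finite right derivative at $0$.
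\end{proof}

\noindent\emph{Proof of Part (1).} Assume (I$'$). The map $H=\E\gamma$ lies in $W_I$, and replacing $\gamma$ by $\gamma\circ H^{-1}$ preserves both (I) and (I$'$). So we may assume that $\E\gamma$ is Lebesgue measure.

By the theorems of Lebesgue and Fubini, for almost every $t$ the map $\gamma$ is almost surely differentiable at $t$. By Lemma \ref{fresh}, $\gamma$ is absolutely continuous, and the Borel set
\[
T=\{t\in(0,1):P(\gamma'(t)\text{ exists in }(0,\infty))=1\}
\]
has full measure. Put $X(t)=\log\gamma'(t)$, with the value $0$ where this is undefined. For $s<t$ in $T$, the increment $X(t)-X(s)$ is almost surely the log-ratio of the one-sided derivatives of $S_{s,t}\gamma$ at its two endpoints. Consecutive pieces are mutually independent, so $X$ has independent increments on $T$.

Conversely, let $X$ have independent increments on a set $T$ of full $H$-measure. Up to null sets, $S_{0,t}\gamma$ is determined by the increments of $X$ within $T\cap[0,t]$, and $S_{t,1}\gamma$ by those within $T\cap(t,1]$. This gives (I$'$).

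\medskip
\noindent\emph{Proof of Part (2).} Keep the notation above, and let $s<t$ lie in $T$. The increment $X(t)-X(s)$ can also be computed from the left derivative at $s$ and the right derivative at $t$. It is therefore a function of the normalized restriction of $d\gamma$ to the complement of $(s,t]$. By (I), it is independent of itself, hence constant. By Fubini's theorem, $\gamma$ is deterministic.

\medskip
\noindent\emph{Proof of Part (3).} Consider any family that satisfies (R) and (I$'$), with or without jumps, and its measure $\mu$. Let $\mu'(t)$ denote the derivative of a distribution function of $\mu$. The probability that $\mu'(t)$ exists and is finite does not depend on $t$, so it equals one by Lebesgue's theorem. Lemma \ref{fresh} therefore applies to every $\PP_\theta$, and the continuous part of $\mu$ is absolutely continuous. The probability that $\mu'(t)>0$ does not depend on $t$ either. By the lemma,
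\begin{equation}\label{level}
\text{if }P(\mu^c\ne0)>0,\text{ then }P(0<\mu'(t)<\infty)=1\text{ for every }t.
\end{equation}

For a family on $W_I$, put $X(t)=\log\mu'(t)-\log\mu'(0)$ for $t\ge0$. As in Part (1), $X$ is a measurable process with independent increments, and these are stationary by (R). The function $t\mapsto\E e^{isX(t)}$ is measurable and multiplicative. It never vanishes, because $X(t)$ is infinitely divisible. It is therefore an exponential, and $X$ is stochastically continuous.

So $X$ has a modification that is a L\'evy process. Almost surely, the modification agrees with $X$ at almost every time, and $\mu(dt)=\mu'(0)e^{X(t)}dt$ on $(0,\infty)$. This gives the representation. The converse follows from the stationarity and independence of the increments of a L\'evy process. \qed

\subsection*{Proof of Theorem \ref{centring}}

\noindent\emph{Proof of Part (1).} By (R) and (C), $\E[\gamma(s)/\gamma(t)]=s/t$ for $0<s<t\le1$. Fix $a\in(0,1)$, and take partitions $a=s_0<\dots<s_k=1$ with mesh tending to zero. Since $\gamma$ is continuous, the nonnegative sums
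\[
\sum_j\{1-\gamma(s_{j-1})/\gamma(s_j)\}
\]
converge to $-\log\gamma(a)$. Their expectations $\sum_j(1-s_{j-1}/s_j)$ converge to $-\log a$. By Fatou's lemma,
\[
\E[-\log\gamma(a)]\le-\log a=-\log\E\gamma(a).
\]
So equality holds in Jensen's inequality, and $\gamma(a)=a$ almost surely.

\medskip
\noindent\emph{Proof of Part (2).} By Lemma \ref{tight}, it suffices to show that $Y_n-Y_0$ is tight for some $h$.

\smallskip
\emph{Case (a).} Take $h=\theta/2$. The $D_j$ are stationary, 1-dependent and square integrable. Let $m$ be their mean, and write $\operatorname{Var}(Y_n-Y_0)=n\sigma^2+O(1)$. By (C), the ratio
\[
\alpha_n=\sum_{j=1}^ne^{Y_j}\Big/\sum_{j=1}^{4n}e^{Y_j}
\]
has mean $1/4$. If $m\ne0$, the strong law gives $\alpha_n\to0$ or $\alpha_n\to1$, which is impossible.

Suppose that $m=0$ and $\sigma>0$. Then $(Y_{\lfloor nt\rfloor}-Y_0)/(\sigma\sqrt n)$ converges weakly to Brownian motion, by the invariance principle for stationary 1-dependent sequences (Billingsley, 1968, Theorem 20.1). The logarithm of a sum of at most $4n$ positive terms is within $\log(4n)=o(\sqrt n)$ of the logarithm of its largest term. So $\E\alpha_n$ converges to the probability that Brownian motion on $[0,1]$ attains its maximum before time $1/4$. By the arcsine law this is $\frac2\pi\arcsin\frac12=\frac13$, a contradiction.

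Hence $m=\sigma=0$, and $Y_n-Y_0$ is bounded in $L^2$.

\smallskip
\emph{Case (b).} We need the equality case of an inequality of the kind studied by de Valk (1988) for two-block factors. Take $h=1$. By \eqref{level}, $X_j=\log\mu'(j)$ is almost surely finite. Let $g_j$ be i.i.d.\ standard Gumbel variables, independent of $\mu$, and put
\[
V_j=Y_j+g_j,\qquad\xi_j=V_j-X_{j-1},\qquad\eta_j=V_j-X_j.
\]
The pair $(\xi_j,\eta_j)$ is a function of $g_j$ and of the piece over $B_j$, so these pairs are i.i.d. The distribution functions $F_\xi$ and $F_\eta$ are continuous and strictly increasing, because of the Gumbel term. Also, $V_{j+1}>V_j$ exactly when $\xi_{j+1}>\eta_j$.

Put $p_j=F_\eta(\xi_j)$, $q_j=F_\xi(\eta_j)$ and $r_j=(p_j+q_j)/2$, and omit the index for a generic copy. Given $(\xi_j,\eta_j)$, the events $V_j>V_{j-1}$ and $V_j>V_{j+1}$ are independent, with probabilities $p_j$ and $q_j$. Given $\mu$, the probability that $V_2$ is the largest of $V_1,V_2,V_3$ is $\mu(B_2)/\mu((0,3])$. So (C) gives $\E[pq]=1/3$.

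Write $r$ as a nondecreasing function of a uniform variable $U$. Then
\[
2\,\E r^2=\E[r_2p_2+r_1q_1]=\E\big[r_2\I_{V_2>V_1}+r_1\I_{V_1>V_2}\big]\le\E\max(r_1,r_2)=2\,\E[rU].
\]
Using $\E U^2=\E[pq]=1/3$, we obtain
\[
\E(r-U)^2+\tfrac14\E(p-q)^2=2\,\E r^2-2\,\E[rU]\le0.
\]
So $p=q=U$ almost surely. Since $F_\eta(\xi)$ is uniform, $F_\xi=F_\eta$, and then $p=q$ gives $\xi=\eta$. Thus $X_j=X_0$ for all $j$. The variables $Y_j-X_0$ are therefore i.i.d., and $Y_n-Y_0$ is tight. \qed

\subsection*{Proof of Corollary \ref{closed}}

After cutting, the independence assumption is (I). Part (1) follows from Theorem \ref{continuous}(2), since $d\gamma$ determines the map up to a rotation.

In Part (2), rotation invariance makes $\E\,d\gamma$ uniform. This is (C), so Theorem \ref{converse} applies with $c=0$. Conversely, the Stieltjes measure of a subordinator on $(0,\theta]$ has independent restrictions to disjoint sets, and its law is invariant under cyclic shifts. \qed

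\end{document}
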